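\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pt}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

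\title{Late-time tails and the Aretakis instability of extremal black branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine the late-time asymptotics of scalar waves on the horizon of every non-dilatonic extremal black $p$-brane, $p\geq 1$, in the full geometry and without symmetry assumptions. The $n$-th transverse derivative is asymptotic to an explicit charge times $v^{n-\Delta}$, where $\Delta$ is the scaling dimension of the lowest excited mode. This proves the scaling law predicted by Chen and Kov\'acs for the scalar field, and with it the Aretakis instability of these branes. For the M2, D3 and M5 branes, we show that perturbations supported away from the horizon obey different laws. At bounded radius they generically decay like $t^{-7}$, $t^{-12}$ and $t^{-9}$, and the first transverse derivative to grow on the horizon has order $4$, $9$ and $10$, respectively.
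\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d=p+1\geq2$, $q\geq1$ and $D=d+q+2$. The exterior of the $D$-dimensional non-dilatonic extremal black $p$-brane \cite{GHT} is $\DD=\R^{1+p}\times(0,\infty)\times S^{q+1}$, with coordinates $(x,r,\omega)$, $x=(t,\xx)$, and metric
\begin{equation}\label{eq:metric}
g=H^{-2/d}\eta+H^{2/q}\big(\di r^2+r^2g_{S^{q+1}}\big),\qquad H=1+(r_0/r)^q .
\end{equation}
Here $\eta$ is the Minkowski metric. We fix the unit of length by $r_0=q/d$. The M2, D3 and M5 branes of supergravity are the cases $(d,q)=(3,6)$, $(4,4)$ and $(6,3)$. Put
\[
Z=(r_0/r)^{q/d},\qquad w=(1+Z^{-d})^{\frac2d+\frac2q},\qquad \di z=w^{1/2}\di Z,\qquad \lim_{Z\to\infty}(z-Z)=0 .
\]
The tortoise coordinate $z$ tends to $+\infty$ at the horizon and to $-\infty$ in the flat end. Let $R=(|\xx|^2+z^2)^{1/2}$ and $v=t-R$. For $z>0$, let
\[
\lambda=1/R,\qquad \xi=\xx/z,\qquad y=z/R=(1+|\xi|^2)^{-1/2}.
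\]
In the coordinates $(v,\lambda,\xi,\omega)$ the metric extends analytically across the future horizon $\Hp=\{\lambda=0\}$. The horizon is degenerate, and its cross-sections $\R^p_\xi\times S^{q+1}_\omega$ are not compact. We write $\MM=\DD\cup\Hp$ and study the forward solution of
\begin{equation}\label{eq:wave}
-\Box_g\phi=f,\qquad f\in C_c^\infty(\MM).
\end{equation}
The support of $f$ may meet $\Hp$. After a cutoff in time, \eqref{eq:wave} covers the Cauchy problem with compactly supported data, whether or not they cross the horizon.

\subsection{Heuristic scaling law}

Aretakis \cite{Are11,Are15} proved that transverse derivatives of waves grow along the horizon of an extremal black hole. His conservation laws are integrals over compact cross-sections, and the corresponding question for branes has been studied in the physics literature. Near $\Hp$, the metric \eqref{eq:metric} approaches $AdS_{d+1}\times S^{q+1}$, and the spherical mode $\ell$ becomes a field on $AdS_{d+1}$ of scaling dimension
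\[
\Delta_\ell=d+d\ell/q .
\]
Cveti\v c--Porf\'irio--Satz \cite{CPS} found conserved charges in this limiting geometry when $q=1$. For all $(d,q)$, Chen--Kov\'acs \cite{CK} used its symmetries to predict
\begin{equation}\label{eq:CK}
\pt_\lambda^n\phi\big|_{\Hp}\sim v^{\,n-\Delta_\ell}\qquad\text{as }v\to\infty .
\end{equation}
Their argument assumes that the limiting geometry governs the late-time behaviour in the full spacetime. We prove \eqref{eq:CK}, and we show that the assumption fails for perturbations of the supergravity branes that start away from the horizon. Table \ref{tab} lists the rates.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{generic $f\in C_c^\infty(\MM)$}&\multicolumn{3}{c|}{generic $f\in C_c^\infty(\DD)$}\\
\hline
&$\pt_\lambda^n\phi|_{\Hp}$&first growth&bounded $r$&$\pt_\lambda^n\phi|_{\Hp}$&first growth\\
\hline
M2&$v^{n-3}$&$n=4$&$t^{-7}$&$v^{n-7/2}$&$n=4$\\
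D3&$v^{n-4}$&$n=5$&$t^{-12}$&$v^{n-8}$&$n=9$\\
M5&$v^{n-6}$&$n=7$&$t^{-9}$&$v^{n-9}$ for $n\geq9$&$n=10$\\
\hline
\end{tabular}
\end{center}
\caption{Sharp rates on the supergravity branes. The left block is the prediction \eqref{eq:CK} with $\ell=0$.}\label{tab}
\end{table}

\subsection{Main results}

Let $\Pi_\ell$ be the projection onto spherical harmonics of degree $\ell$. Write
\[
\di\mathrm{vol}_g=r_0^{q+1}\di\mu\,\di\omega,\qquad \di\mu=(1+Z^{-d})^{2/q}Z^{-d-1}\di Z\,\di^dx .
\]
Let $\chi_+^a(\sigma)=\sigma_+^a/\Gamma(a+1)$. This family of distributions is entire in $a$, and $\chi_+^{-n}=\delta^{(n-1)}$ for $n\geq1$. The function $1/Z$ is a smooth defining function of $\Hp$, so we can define the \emph{charge}
\begin{equation}\label{eq:charge}
\cc_\ell[f]=\big\langle\chi_+^{-\Delta_\ell}(1/Z),\,\Pi_\ell f\,\di\mu\big\rangle .
\end{equation}
It is a spherical harmonic of degree $\ell$. Finally, put
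\[
C_\Delta=\frac{\pi^{1-d/2}}{\Gamma(\Delta+1-d/2)},\qquad \tau=(t^2-|\xx|^2)^{1/2},\qquad s=\tau^2-z^2 .
\]
Since $z/s=y\,v^{-1}(2+v\lambda)^{-1}$, the function $z/s$ is smooth up to $\Hp$ for $v>0$.

\begin{thm}[Late-time asymptotics on the horizon]\label{thm:A}
Let $d\geq2$, $q\geq1$ and $\ell_0\geq0$, and put $\Delta=\Delta_{\ell_0}$. Let $f\in C_c^\infty(\MM)$ be supported on the modes $\ell\geq\ell_0$. Then for every $n\geq0$,
\begin{equation}\label{eq:A}
\pt_\lambda^n\Big(\phi-C_\Delta\,\cc_{\ell_0}[f]\,(z/s)^{\Delta}\Big)\Big|_{\Hp}=o(v^{n-\Delta})\qquad\text{as }v\to\infty,
\end{equation}
uniformly for $(\xi,\omega)$ in compact sets. Equivalently,
\[
\lim_{v\to\infty}v^{\Delta-n}\,\pt_\lambda^n\phi\big|_{\Hp}=\frac{(-1)^n\,\Gamma(\Delta+n)}{2^{\Delta+n}\,\Gamma(\Delta)}\,C_\Delta\,y^\Delta\,\cc_{\ell_0}[f].
\]
\end{thm}

The choice $\ell_0=0$ places no restriction on $f$, and $\cc_0$ is a nonzero continuous linear functional. This gives the instability.

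\begin{cor}[Aretakis instability]
For $f$ in the open dense set $\{\cc_0[f]\neq0\}$, along every generator of $\Hp$, the derivatives $\pt_\lambda^n\phi$ with $n<d$ decay, $\pt_\lambda^d\phi$ has a nonzero limit, and $|\pt_\lambda^n\phi|$ grows like $v^{n-d}$ for $n>d$.
\end{cor}

The dimension $\Delta_0=d$ is an integer. Hence $\cc_0[f]=0$ whenever $f$ is supported away from $\Hp$. The second theorem gives the tails in this case. For a function $h$ of the radius, let $\II_\ell[h]=\int h\,\Pi_\ell f\,\di\mu$.

\begin{thm}[Price's law on the M2, D3 and M5 branes]\label{thm:B}
Let $f\in C_c^\infty(\DD)$ and $\varepsilon>0$. Then
\[
\phi=\phi_{\rm loc}+o(\tau^{-B_{\rm loc}}),\qquad\qquad \pt_\lambda^n(\phi-\phi_{\rm hor})\big|_{\Hp}=o(v^{n-B_{\rm hor}})\quad\text{for all }n\geq 0 .
\]
The first estimate holds as $t\to\infty$, uniformly for $r$ in compact subsets of $(0,\infty)$ and $|\xx|\leq(1-\varepsilon)t$. The second holds as $v\to\infty$, uniformly for $(\xi,\omega)$ in compact sets. The exponents and profiles are as follows.
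\begin{enumerate}
\item On the M2-brane, $(B_{\rm loc},B_{\rm hor})=(7,\frac72)$ and
\[
\phi_{\rm loc}=-\frac{15}{16\pi}\,\II_1[Z^{7/2}]\,\frac{Z^{7/2}}{\tau^{7}},\qquad
\phi_{\rm hor}=-\frac{15}{16\pi}\,\II_1[Z^{7/2}]\,\Big(\frac zs\Big)^{7/2}.
\]
\item On the D3-brane, $(B_{\rm loc},B_{\rm hor})=(12,8)$ and
\begin{align*}
\phi_{\rm loc}&=-\frac{240}{\pi}\,\frac{\II_0[2+3Z^4]+Z^4\,\II_0[3+2Z^4]}{\tau^{12}},\\
\phi_{\rm hor}&=-\frac{120}{\pi}\,\II_0[3+2Z^4]\Big(\frac{2z^4}{s^6}+\frac{8z^6}{s^7}+\frac{7z^8}{s^8}\Big).
\end{align*}
\item On the M5-brane, $(B_{\rm loc},B_{\rm hor})=(9,9)$ and, with $c_9=14189175/2^{25}$,
\[
\phi_{\rm loc}=\frac{35}{64\pi^3}\,\frac{\II_0[1]}{\tau^9},\qquad
\phi_{\rm hor}=\frac{c_9}{18\pi^2}\,\frac{\II_0[1]}{z^9}\;{}_2F_1\Big(\frac92,\frac{15}2;10;-\frac{s}{z^2}\Big).
\]
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item (Sharpness.) The moments above are nonzero for generic $f$. We have $s/z^2=v\lambda(2+v\lambda)/y^2$. So $\pt_\lambda^n\phi_{\rm hor}|_{\Hp}$ is $v^{n-B_{\rm hor}}$ times such a moment times an analytic function of $y$. That function is not identically zero, except on the M5-brane for $n<9$. Thus the rates in Table \ref{tab} are attained on almost every generator.
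\item (Origin of the tails.) On the M2-brane the dipole decays more slowly than the monopole. On the D3-brane the leading tails of both ends vanish. On the M5-brane the flat end drives the instability: $\phi_{\rm loc}$ equals $\int f\,\di\mathrm{vol}_g$ times $\frac{105}{32\pi^5}\tau^{-9}$, the tail of the fundamental solution on $\R^{1+10}$.
\item (Scope.) We treat only the scalar equation. On the D3-brane it is the linearized equation for the dilaton of type IIB supergravity \cite{Kle}. We make no claim about null infinity, or about uniformity as $|\xi|\to\infty$.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

\subsubsection{Overview of the approach}
The proof has four steps.

\smallskip\noindent\textbf{Step A.} By Lorentz invariance, each mode reduces to a Schr\"odinger operator in $z$ with an inverse-square potential at both ends. We bound its generalized eigenfunctions and their derivatives under scaling, with polynomial loss in $\ell$.

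\smallskip\noindent\textbf{Step B.} We express $\phi|_{\Hp}$ through one of these eigenfunctions. The transverse derivatives then follow from transport equations along $\Hp$.

\smallskip\noindent\textbf{Step C.} A source that meets $\Hp$ could, by scaling, produce tails as slow as $v^{-1}$. We remove these by solving a triangular system of elliptic equations on the cross-section. The system has an obstruction only when $\Delta$ is an integer. The obstruction is the charge, and an explicit tail absorbs it.

\smallskip\noindent\textbf{Step D.} When the charge vanishes, we expand the eigenfunctions further at low frequency. Each term corresponds to an explicit solution on $AdS_{d+1}$. For integer $\Delta$, the even powers of the frequency give solutions supported on a null cone, and the first other term gives the tail.

\subsubsection{Remarks on the most relevant works}
Besides \cite{CPS,CK}, the closest works are \cite{ABCR,GHKK,GH}. The first relates Aretakis and Newman--Penrose charges on the D3-brane by a conformal inversion. The other two compute its absorption probability, including the logarithmic correction that is responsible for our $t^{-12}$ tail. We know of no earlier proof of decay or instability on the horizon of \eqref{eq:metric} for $p\geq1$.

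Several of our tools have precedents. Hierarchies of transverse derivatives that end in a conserved quantity go back to \cite{NP,Are11}. With triangular corrections, they were used to find the tails of all modes in \cite{AAG23,MZ}. Step C is a version for a non-compact cross-section, where elliptic operators replace the spherical eigenvalues. Subtracting the tail of a model problem is a device of \cite{Gaj}. Comparison with Bessel functions was used for Price's law in \cite{DSS}, and estimates under joint scaling of radius and frequency in \cite{Hin}.

\subsection{Other relevant works}
For compact horizons, precise tails on extremal Reissner--Nordstr\"om were obtained in \cite{AAG20}, following the numerical work \cite{LMRT}. A general scaling argument is given in \cite{GZ}. Recent results include tails with non-integer exponents on extremal Reissner--Nordstr\"om--de Sitter \cite{FA}, and decay and instability on strongly charged extremal Kerr--Newman \cite{FGW}.

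\subsection*{Overview of the paper}
Section \ref{s:pre} collects preliminaries. Sections \ref{s:jost} and \ref{s:trace} carry out Steps A and B. Theorem \ref{thm:A} is proved in Section \ref{s:A}, and Theorem \ref{thm:B} in Section \ref{s:B}.

\section{Preliminaries}\label{s:pre}

\subsection{Coordinates and forward solutions}
For $z>0$ let $\rho=1/z=\lambda/y$ and $X=(1/y,\xi)$. The point $X$ lies on the unit hyperboloid $\mathbb H^p\subset\R^{1+p}$, and $x=(v,0)+zX$. We have
\begin{gather*}
g=Z^{-2}(1+Z^{-d})^{-2/d}(\eta+\di z^2)+r_0^2(1+Z^{-d})^{2/q}g_{S^{q+1}},\\
g_{AdS}:=z^{-2}(\eta+\di z^2)=y^{-2}(2\,\di v\,\di\lambda-\lambda^2\di v^2)+g_{\mathbb H^p}.
\end{gather*}
These are the Gaussian null coordinates of \cite{CPS,CK}. The volume form of $g_{AdS}$ is $\di v\,\di\rho\,\di\xi$. Since $d\geq2$, the ratio $z/Z$ is an analytic function of $\rho^d$ near $\rho=0$, so $g$ is analytic across $\Hp$. By linearity and a time translation, we assume from now on that $f$ is real and supported in $\{v\geq1\}$.

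\begin{lemma}\label{lem:fwd}
For any smooth source on $\MM$ supported in $\{v\geq1\}$, the forward solution is smooth on $\MM$ and supported in $\{v\geq1\}$. If such sources converge in $L^2_{\rm loc}(\MM)$, the traces of the solutions on $\Hp$ converge in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
The exterior is globally hyperbolic. Along future causal curves, $\di t\geq(|\di\xx|^2+\di z^2)^{1/2}$. So $v$ is nondecreasing, and so is $-X\cdot x-z$ for each fixed $X\in\mathbb H^p$. At a point with coordinates $(v,\xi)$ and the corresponding $X$, the latter function equals $v/y$.

The set $\{v'\geq0,\ -X\cdot x'-z'\leq C\}$ is relatively compact in $\MM$, locally uniformly in $X$. Indeed, for $z'\leq1$ we use $-X\cdot x'\gtrsim t'\geq R'$. For $z'\geq1$ the inequality reads $v'/y+z'(-X\cdot X'-1)\leq C$. Hence the solution near a point of $\Hp$ is determined within a compact subset of $\MM$. Near $\Hp$, $v-\lambda$ is a time function, and $\Hp$ is an outflow null boundary. The standard energy estimates and the trace theorem give the claims.
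\end{proof}

\subsection{The equation for a fixed mode}
Let $\phi_\ell$ and $f_\ell$ be the coefficients of one normalized spherical harmonic of degree $\ell$, and let $\Delta=\Delta_\ell$. Equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:mode}
\big[(Z\pt_Z)^2-d\,Z\pt_Z-\Delta(\Delta-d)+Z^2w\,\Box_\eta\big]\phi_\ell=-(1+Z^{-d})^{2/q}f_\ell .
\end{equation}
Put $A=Z^{1-d}w^{1/2}$ and $u=A^{1/2}\phi_\ell$. Define $\tilde f$ by $\tilde f\,\di^dx\,\di z=A^{-1/2}f_\ell\,\di\mu$. Then
\begin{equation}\label{eq:u}
(-\Box_\eta-\pt_z^2+V)u=\tilde f,\qquad V=\frac{\pt_z^2A^{1/2}}{A^{1/2}}+\frac{\Delta(\Delta-d)}{Z^2w}.
\end{equation}
The indices of the two ends are $\nu_+=\Delta-d/2$ and $\nu_-=\ell+q/2$. We often write $\nu$ for $\nu_+$. The functions
\[
h_+=A^{1/2}Z^\Delta,\qquad h_-=r_0^{(q+1)/2}A^{1/2}r^\ell
\]
are positive, independent solutions of $h''=Vh$. They satisfy $h_\pm\sim|z|^{1/2+\nu_\pm}$ as $z\to\pm\infty$. At the opposite end, $h_\pm$ is asymptotic to a multiple of $|z|^{1/2-\nu_\mp}$.

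\begin{lemma}\label{lem:V}
As $z\to\pm\infty$, we have $V=(\nu_\pm^2-\frac14)z^{-2}+O(\jb\ell^2|z|^{-5/2})$, and this may be differentiated with $z\pt_z$. The function $b=z^2V-\nu^2+\frac14$ is analytic in $\rho$ near $0$ and is $O(\jb\ell^2\rho^d)$. For large $\ell$, $V$ is comparable to $\ell^2\jb z^{-2}$ and has exactly one critical point.
\end{lemma}

\begin{proof}
The expansions follow from the analyticity of $z/Z$ in $\rho^d$ at the horizon, and from $-z=r+O(\log r)$ in the flat end. The function $\log(Z^2w)$ has positive second derivative in $\log Z$ and tends to $+\infty$ at both ends. Thus $(Z^2w)^{-1}$ is comparable to $\jb z^{-2}$ and has a single critical point, a nondegenerate maximum. Away from that point its derivative is comparable in size to $\jb z^{-3}$. For large $\ell$, $V/(\Delta(\Delta-d))$ is a small perturbation of this function in the corresponding weighted $C^2$ norm.
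\end{proof}

For $z>0$ put $\psi=z^{p/2}u$ and $F=z^{p/2+2}\tilde f$. Then $\phi_\ell=(1+O(\rho^d))\psi$, with a smooth factor independent of $\ell$. So it suffices to prove the asymptotics on $\Hp$ for $\psi$. Equation \eqref{eq:u} reads $\PP\psi=F$, where
\begin{gather}
\PP=-\Box_{AdS}+\Delta(\Delta-d)+b=-y^2\big(2\pt_v\pt_\lambda+\pt_\lambda\lambda^2\pt_\lambda\big)-\mathcal A+\Delta(\Delta-d)+b,\label{eq:P}\\
\mathcal A=y^2\operatorname{div}_{\mathbb H^p}(y^{-2}\nabla\,\cdot\,)=\textstyle\sum_i\pt_{\xi_i}^2+(\xi\cdot\pt_\xi)^2+d\,\xi\cdot\pt_\xi .\notag
\end{gather}
The operators
\[
L_n=-\mathcal A+\Delta(\Delta-d)-n(n+1)y^2
\]
are symmetric for the measure $y^{-1}\di\xi$, and
\begin{equation}\label{eq:Ly}
L_ny^a=(\Delta-a)(\Delta+a-d)\,y^a+\big(a(a-1)-n(n+1)\big)y^{a+2}.
\end{equation}

The distribution $\chi_+^{-\Delta}(1/Z)$ is homogeneous in $1/Z$ and independent of $x$. It therefore solves the homogeneous equation \eqref{eq:mode} across $\Hp$. In terms of $\psi$ it becomes
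\begin{equation}\label{eq:U}
U=z^{p/2}A^{1/2}\chi_+^{-\Delta}(1/Z)=\big(1+O(\rho^d)\big)\chi_+^{-\Delta}(\rho),\qquad \PP U=0 .
\end{equation}
A source supported in $z>0$ has charge $\jb{U,F}$, where the pairing uses $\di v\,\di\rho\,\di\xi$.

\subsection{Basic analytic estimates}
We write $\hat\psi(\kappa)=\int e^{-\kappa v}\psi\,\di v$. The transform of $\chi_+^{-a}$ is $\kappa^{a-1}$.

\begin{definition}
Let $\Sy^a$ consist of the functions $\Phi(\kappa,\xi)$, holomorphic in $\Re\kappa>0$ and smooth in $\xi$, such that
\[
|(\kappa\pt_\kappa)^j\pt_\xi^\gamma\Phi|\leq C_{j,\gamma}\,|\kappa|^a\jb\kappa^{K}
\]
locally uniformly in $\xi$, for all $j$ and $\gamma$, with $K\geq0$ independent of $j$. Let $\Sy_0^a$ be the subspace on which $\kappa^{-a}\Phi(\kappa,\xi)\to0$ for each $\xi$ as $\kappa\downarrow0$ through real values.
\end{definition}

By the theorems of Vitali and Arzel\`a--Ascoli, $\Phi\in\Sy^a_0$ implies that $v^a\Phi(\sigma/v,\xi)\to0$ as $v\to\infty$, locally uniformly in $\{\Re\sigma>0\}\times\R^p$ with all derivatives. In particular $\pt_\xi$ preserves $\Sy_0^a$. If $\Phi\in\Sy^a$ and $\Phi=O(|\kappa|^{a'})$ near $0$, then interpolation in $(\log|\kappa|,\xi)$ gives $\Phi\in\Sy_0^{a''}$ for all $a''<a'$. We use the same interpolation for functions of a real frequency.

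\begin{lemma}\label{lem:inv}
Let $\psi$ be supported in $v\geq0$. If $\hat\psi\in\Sy^a$, then $\psi=O(v^{-a-1})$ as $v\to\infty$. If $\hat\psi\in\Sy_0^a$, then $\psi=o(v^{-a-1})$. Both estimates are locally uniform in $\xi$.
\end{lemma}

\begin{proof}
For large $j$,
\[
v^{a+1}\psi(v)=\frac{(-1)^j}{2\pi i}\int_{\Re\sigma=1}e^\sigma\,\pt_\sigma^j\big[v^a\hat\psi(\sigma/v)\big]\di\sigma .
\]
The integrand is $O(|\sigma|^{a+K-j})$ for $v\geq1$. Apply dominated convergence.
\end{proof}

Inside the future cone, the forward fundamental solution of $-\Box_\eta+m^2$ is
\[
E_m(\tau)=\tfrac12\big(m/(2\pi\tau)\big)^{d/2-1}J_{1-d/2}(m\tau).
\]

\begin{lemma}\label{lem:KG}
For $\sigma>-1$, as an oscillatory integral,
\begin{equation}\label{eq:KG}
\int_0^\infty m^{2\sigma+1}E_m(\tau)\,\di m=\frac{\pi^{1-d/2}\,4^\sigma\,\Gamma(\sigma+1)}{\Gamma(1-\sigma-d/2)}\,\tau^{-2\sigma-d}.
\end{equation}
If $|(m\pt_m)^j\mathsf n|\leq C_jm^{2\sigma+1}\jb m^K$ for all $j$, then $\int\mathsf nE_m\di m=O(\tau^{-2\sigma-d})$. If also $\mathsf n=o(m^{2\sigma+1})$ at $0$, the integral is $o(\tau^{-2\sigma-d})$.
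\end{lemma}

\begin{proof}
Formula \eqref{eq:KG} is the Mellin transform of the Bessel function \cite[\S13.24]{Wat}, continued in $\sigma$. Next, $E_m(\tau)=\tau^{2-d}E_{m\tau}(1)$. The function $E_m(1)$ is bounded near $m=0$, and at infinity it is a sum of $e^{\pm im}$ times symbols. Rescale $m$, integrate by parts where $m\tau\geq1$, and apply dominated convergence.
\end{proof}

\section{Estimates for the generalized eigenfunctions}\label{s:jost}

Let $\Re k\geq0$ and $k\neq0$. Let $u_\pm$ be the solutions of $u''=(V+k^2)u$ with $u_\pm\sim e^{\mp kz}$ as $z\to\pm\infty$, and let $\mathcal W=u_+u_-'-u_+'u_-$. The potential is integrable, and $-\pt_z^2+V\geq0$ because $h_+>0$. We use the following standard facts \cite[Chapter 5]{Yaf}. The Wronskian $\mathcal W$ does not vanish, and $\mathcal W/2k\to1$ as $k\to\infty$. The resolvent kernel is $G=u_-(z_<)u_+(z_>)/\mathcal W$. The generalized eigenfunctions are
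\[
e_\pm=2k\,u_\mp/\mathcal W .
\]
For $k=im$, the amplitudes of $e_\pm$ at both ends have modulus at most $1$. The spectral measure is $(2\pi)^{-1}\sum_\pm e_\pm(im,z)\overline{e_\pm(im,z')}\,\di m$ on $m>0$. Put
\[
\mm(z)=\min(1,|k|\jb z),\qquad S=k\pt_k-z\pt_z .
\]

\begin{prop}\label{prop:e}
Fix $\ell_0$, $j$ and $z_1>0$. For $\ell\geq\ell_0$ and $\pm z\geq-z_1$,
\begin{equation}\label{eq:e}
|S^je_\pm(k,z)|\leq C\jb\ell^{C}e^{\pm z\Re k}\,\mm(z)^{\nu_\pm(\ell_0)+1/2},
\end{equation}
with $C$ independent of $\ell$, $k$ and $z$. For fixed $\ell$, locally uniformly in $z$,
\begin{equation}\label{eq:elim}
\lim_{k\to0}k^{-\nu_\pm-1/2}e_\pm=\mathsf c(\nu_\pm)h_\pm,\qquad \mathsf c(\nu)=\frac{\sqrt{2\pi}}{2^{\nu}\Gamma(\nu+1)} .
\end{equation}
\end{prop}

\begin{proof}
The two ends play the same role, so we treat $e_+$. We will find a weight $\varpi(k,z)$ such that, in the space $Y=e^{z\Re k}\varpi L^\infty$,
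\begin{equation}\label{eq:Y}
\|e_+\|_Y\lesssim\jb\ell,\qquad \|GQ\|_{Y\to Y}\lesssim\jb\ell^2\,\|\jb z^{5/2}Q\|_{L^\infty}
\end{equation}
for all multiplication operators $Q$. On $z\geq-z_1$ the weight will satisfy $\varpi\lesssim\mm^{\nu_+(\ell_0)+1/2}$.

This implies \eqref{eq:e}. Indeed, $e^{(\sigma)}(z)=e_+(e^\sigma k,e^{-\sigma}z)$ is the eigenfunction at frequency $k$ of the potential $V_\sigma=e^{-2\sigma}V(e^{-\sigma}z)$. Comparing the behaviour at both ends gives $e^{(\sigma)}=e_+-G(V_\sigma-V)e^{(\sigma)}$. By Lemma \ref{lem:V}, $\sigma\mapsto V_\sigma-V$ is smooth into $\jb z^{-5/2}L^\infty$, with derivatives $O(\jb\ell^2)$. Differentiating the Neumann series at $\sigma=0$ bounds $S^je_+$.

\smallskip\noindent\textbf{Step 1. Fixed $\ell$.}
Put $Q_0=V-(\nu^2-\frac14)z^{-2}$. For $z\geq1$,
\begin{gather}
u_+(z)=\sqrt{2kz/\pi}\,K_\nu(kz)+\int_z^\infty\mathsf G(z,z')\,Q_0(z')u_+(z')\,\di z',\label{eq:volt}\\
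\mathsf G(z,z')=\sqrt{zz'}\,\big(I_\nu(kz')K_\nu(kz)-I_\nu(kz)K_\nu(kz')\big).\notag
\end{gather}
For $\Re\zeta\geq0$ we have
\[
|\sqrt\zeta K_\nu(\zeta)|\lesssim e^{-\Re\zeta}\min(1,|\zeta|)^{1/2-\nu},\qquad |\sqrt\zeta I_\nu(\zeta)|\lesssim e^{\Re\zeta}\min(1,|\zeta|)^{1/2+\nu}.
\]
Since $zQ_0$ is integrable, iteration gives $|u_+|\lesssim e^{-z\Re k}\mm^{1/2-\nu}$ for $z\geq0$. By dominated convergence, as $k\to0$, the function $k^{\nu-1/2}u_+$ converges in $C^1_{\rm loc}$ to the static solution asymptotic to $\sqrt{2/\pi}\,2^{\nu-1}\Gamma(\nu)z^{1/2-\nu}$. This limit is a multiple of $h_-$.

For $|k|\leq1$, the analogous Volterra equation from $z=-1$ towards $-\infty$ gives
\[
|k^{\nu-1/2}u_+|\lesssim e^{|z|\Re k}(\mm/|k|)^{1/2+\nu_-}\qquad\text{for }z\leq0 .
\]
For $|k|\geq1$, $e^{kz}u_+$ is bounded on $\R$. The same statements hold for $u_-$ with the ends exchanged. Since $h_\pm$ are independent, $k^{\nu_++\nu_--1}\mathcal W$ has a nonzero limit at $k=0$. The limits just found give \eqref{eq:elim}.

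Define $\varpi=\mm^{\nu_++1/2}$ for $z\geq0$, and $\varpi=\mm(0)^{\nu_++\nu_-}\mm^{1/2-\nu_-}$ for $z\leq0$. The bounds above say that
\[
|e_+|\lesssim e^{z\Re k}\varpi,\qquad |G(z,z')|\lesssim e^{-|z-z'|\Re k}\,\frac{\varpi(z_<)\,\mm(z_>)}{|k|\,\varpi(z_>)} .
\]
The function $\varpi^2/\mm$ is nondecreasing. Hence $|G(z,z')|e^{z'\Re k}\varpi(z')\lesssim\jb{z'}e^{z\Re k}\varpi(z)$, which proves \eqref{eq:Y} for fixed $\ell$. It also follows that $e^{-kz}e_+$ and $ke^{k|z-z'|}G$ are bounded.

\smallskip\noindent\textbf{Step 2. Large $\ell$, rough bounds.}
Let $k=im$ with $m>0$, and let $z_*$ be the maximum point of $V$. Put
\[
\Omega_\pm=\{\pm(z-z_*)\geq0,\ V\leq m^2\},\qquad \Omega_0=\{V>m^2\}.
\]
Let $u$ be a solution with amplitudes at most $1$ at $+\infty$. The quantity $|u'|^2+(m^2-V)|u|^2$ has derivative $-V'|u|^2\geq0$ on $\Omega_+$, so it is at most $4m^2$ there. Thus $|u'|\leq2m$ on $\Omega_+$, and $|u|\leq\sqrt8$ on the part of $\Omega_+$ where $V\leq m^2/2$. The set $\{V>m^2/2\}$ has length $O(\ell/m)$. Therefore $|u|\lesssim\ell$ on $\Omega_+$. The same argument works on $\Omega_-$. On the interval $\Omega_0$ the modulus of a solution is convex. We conclude that $|e_\pm|\lesssim\ell$ on $\R$ and $|u_\pm|\lesssim\ell$ on $\Omega_\pm$.

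For $z'\leq z$ we have $2kG=e_+(z')u_+(z)=u_-(z')e_-(z)$. So $|G|\lesssim\ell^2/m$ unless both points lie in $\Omega_0$. In that case $-\pt_z^2|G|\leq\delta_{z'}$ on $\Omega_0$, an interval of length $O(\ell/m)$, and the same bound follows. By Step 1 we may apply the Phragm\'en--Lindel\"of principle in $k$, and we obtain
\begin{equation}\label{eq:rough}
|e_+|\lesssim\ell\,e^{z\Re k},\qquad |G|\lesssim\ell^2|k|^{-1}e^{-|z-z'|\Re k}\qquad\text{for }\Re k\geq0 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Large $\ell$, weights.}
Take $\varpi=\mm^a$ with $a=\max(2,\nu_+(\ell_0)+\frac12)$. Let $u=G\mathsf f$ with $|\mathsf f|\leq\jb z^{-2}e^{z\Re k}\varpi$. Since $\int\jb z^{-2}\mm^a\di z\lesssim|k|$, \eqref{eq:rough} gives $|u|\lesssim\ell^2e^{z\Re k}$.

On the interval $\{|k|\jb z\leq1\}$, the factor $e^{z\Re k}$ is comparable to $1$. Kato's inequality gives $-|u|''+c\ell^2\jb z^{-2}|u|\leq|\mathsf f|$ there. For large $\ell$, a multiple of $\ell^2(|k|\jb z)^a$ is a supersolution that dominates $|u|$ at the endpoints. So $\|u\|_Y\lesssim\ell^2$. The same comparison gives $\|e_+\|_Y\lesssim\ell$. This proves \eqref{eq:Y}.
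\end{proof}

\section{The solution on the horizon}\label{s:trace}

\subsection{The trace}

\begin{prop}\label{prop:trace}
Let $\tilde f\in C_c^\infty(\R^d\times\R)$ be supported in $\{v\geq1\}$, and put $k=y\kappa$. The Laplace transform of $\psi|_{\Hp}$ is
\begin{equation}\label{eq:trace}
\Phi(\kappa,\xi)=\frac{y\,k^{p/2-1}}{2(2\pi)^{p/2}}\int e^{kX\cdot x'}e_+(k,z')\,\tilde f(x',z')\,\di^dx'\,\di z' .
\end{equation}
For $\ell\geq\ell_0$ we have $\Phi\in\Sy^{\Delta_{\ell_0}-1}$. Its seminorms are bounded by a power of $\jb\ell$ times seminorms of $\tilde f$.
\end{prop}

\begin{proof}
A Lorentz transformation taking $X$ to $(1,0)$ maps the point $(v,\xi)$ of $\Hp$ to $(v/y,0)$. So it suffices to prove \eqref{eq:trace} at $\xi=0$. Let $\check f(\kappa,\zeta,z')$ be the Laplace transform of $\tilde f$ in $t$ and its Fourier transform in $\xx$. It decreases rapidly on $\Re\kappa=1$. Put $k_\zeta=(\kappa^2+|\zeta|^2)^{1/2}$. For large $z$,
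\[
u(v+z,0,z)=\frac{1}{2\pi i\,(2\pi)^p}\int_{\Re\kappa=1}\iint e^{\kappa(v+z)}\,\frac{u_+(k_\zeta,z)\,e_+(k_\zeta,z')}{2k_\zeta}\,\check f\,\di z'\,\di\zeta\,\di\kappa .
\]
On this line, $(\Re k_\zeta)^2\geq1+|\zeta|^2/|\kappa|^2$. Substitute $\zeta=z^{-1/2}\zeta'$. Then $e^{\kappa z}u_+(k_\zeta,z)\to e^{-|\zeta'|^2/2\kappa}$ as $z\to\infty$. The integrand is dominated by a rapidly decreasing function of $\kappa$ times $e^{-c|\zeta'|/|\kappa|}$. The Gaussian integral equals $(2\pi\kappa)^{p/2}$. Multiplying by $z^{p/2}$, we find in the limit the inverse Laplace transform of \eqref{eq:trace}.

On the support of $\tilde f$ we have $X\cdot x'+z'\leq0$, so the exponential in \eqref{eq:trace} compensates the one in \eqref{eq:e}. Write $k\pt_k=S+z'\pt_{z'}+x'\cdot\pt_{x'}$ on $e^{kX\cdot x'}e_+$, where $S$ acts on $e_+$ only, and integrate the last two terms by parts. Derivatives in $\xi$ produce $k\pt_k$ and factors $kx'$. The bounds follow from \eqref{eq:e}, since $p/2-1+\nu+1/2=\Delta-1$.
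\end{proof}

We record the identity
\begin{equation}\label{eq:const}
\tfrac12(2\pi)^{-p/2}\,\mathsf c(\nu)=2^{-\Delta}C_\Delta .
\end{equation}

\subsection{Transport equations and model solutions}
We write $\psi=\sum_n\psi_n\lambda^n$ for a Taylor series at $\Hp$.

\begin{lemma}\label{lem:transport}
Let $\PP\psi=F$ as formal series. Assume that the coefficients are distributions in $v$, supported in $v\geq0$ and smooth in $\xi$. If $\hat\psi_0\in\Sy_0^a$ and $\hat F_n\in\Sy_0^{a-n}$ for all $n$, then $\hat\psi_n\in\Sy_0^{a-n}$ for all $n$. In particular $\psi_n=o(v^{n-a-1})$.
\end{lemma}

\begin{proof}
Let $b=\sum_{j\geq d}b_j\rho^j$. By \eqref{eq:P},
\[
2(n+1)y^2\pt_v\psi_{n+1}=L_n\psi_n+\sum_{j\geq d}b_jy^{-j}\psi_{n-j}-F_n .
\]
Because of the support condition, $\hat\psi_{n+1}$ is the transform of the right side divided by $2(n+1)y^2\kappa$. Use induction and Lemma \ref{lem:inv}.
\end{proof}

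Direct differentiation gives
\[
(\PP-b)\big(z^\beta\chi_+^a(s)\big)=-(\beta-\Delta)(\beta+\Delta-d)\,z^\beta\chi_+^a(s)+4(a+\beta)\,z^{\beta+2}\chi_+^{a-1}(s).
\]
For $B\in\R$ we therefore define
\begin{equation}\label{eq:Psi}
\Psi_B=\sum_{j\geq0}c_j\,z^{B-2j}\chi_+^{j-B}(s),\qquad c_0=1,\quad c_{j+1}=-\frac{(B-2j-\Delta)(B-2j+\Delta-d)}{4(j+1)}\,c_j .
\end{equation}
The $j$-th term equals $c_j\rho^j\chi_+^{j-B}(v)\big((2+v\lambda)/y\big)^{j-B}$. So $\Psi_B$ is a formal series of the kind in Lemma \ref{lem:transport}, and $\PP\Psi_B=b\Psi_B$. By homogeneity, the transform of its $n$-th coefficient is $\kappa^{B-1-n}$ times a smooth function of $\xi$. With $k=y\kappa$,
\begin{equation}\label{eq:Psitrace}
\widehat{(\Psi_B)_0}=2^{-B}y\,k^{B-1}.
\end{equation}
If $B=\Delta+2i$ with $i\in\N$, the series stops at $j=i$. In particular,
\begin{equation}\label{eq:huygens}
\Psi_\Delta=\frac{(z/s)^\Delta}{\Gamma(1-\Delta)}\ \text{ for }v>0,\qquad\qquad \Psi_{\Delta+2i}=0\ \text{ for }v>0\ \text{ if }\Delta\in\N .
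\end{equation}

\section{Asymptotics for sources that meet the horizon}\label{s:A}

In this section $\ell\geq\ell_0$, and we put
\[
\Delta_*=\Delta_{\ell_0},\qquad N=\lfloor\Delta_*\rfloor\geq2,\qquad \alpha=\Delta_*-\tfrac12>p .
\]
We call the mode $\ell$ \emph{critical} if $\ell=\ell_0$ and $\Delta_*$ is an integer. Let $\OO(y^a)$ denote the smooth functions of $\xi$ with $|\pt_\xi^\gamma h|\lesssim y^{a+|\gamma|}$ for all $\gamma$. Fix a smooth function $\theta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In each statement below, every seminorm of the output is bounded by a power of $\jb\ell$ times finitely many seminorms of the input.

\subsection{Elliptic equations on the cross-section}

\begin{lemma}\label{lem:ell}
Let $0\leq n<N$, $a=\alpha-n$ and $M\in\OO(y^a)$. Then $L_nh=M$ has a solution $h\in\OO(y^a)$, unless $\ell$ is critical and $n=N-1$. In that case it has such a solution provided $\int My^n\di\xi=0$.
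\end{lemma}

\begin{proof}
Outside the exceptional case, \eqref{eq:Ly} gives $L_ny^{\Delta_*}\geq cy^{\Delta_*+2}$. For any $a'\in(0,\Delta_*)$, it also gives $L_ny^{a'}\geq cy^{a'}-Cy^{a'+2}$. The positive constants can be taken independent of $\ell$. Hence, for large $C'$,
\[
L_n\big(y^{a'}+C'y^{\Delta_*}\big)\geq c'y^{a'}.
\]
Solving Dirichlet problems on large balls and using this barrier with $a'=a$, we find a solution with $|h|\lesssim y^a$. The barrier with a smaller $a'$ shows that it is unique. The inverse therefore commutes with rotations of $\xi$. Commuting with rotations, and applying interior elliptic estimates on unit balls of $\mathbb H^p$, gives $h\in\OO(y^a)$.

In the exceptional case $\Delta=n+1$ and $L_ny^\Delta=0$. The argument above inverts $L_n+y^2$ on the space of continuous functions bounded by a multiple of $y^{a'}$, for each $a'\in(0,\Delta)$. The operator $(L_n+y^2)^{-1}y^2$ gains decay and regularity, so it is compact. Thus $L_n$ is Fredholm of index zero.

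Let $h$ lie in its kernel. By iteration, $|h|\lesssim y^{a'}$ for all $a'<\Delta$. The function $\tilde h=h/y^\Delta$ solves $\operatorname{div}(y^{2\Delta-2}\nabla\tilde h)=0$. For a cutoff $\varphi$,
\[
\int\varphi^2|\nabla\tilde h|^2y^{2\Delta-2}\,\di\mathrm{vol}_{\mathbb H^p}\leq4\int|\nabla\varphi|^2h^2y^{-2}\,\di\mathrm{vol}_{\mathbb H^p}.
\]
Taking $a'>d/2$ and sending the cutoff to infinity shows that $\tilde h$ is constant. So the range has codimension one.

Since $a+\Delta>d$, integration by parts shows that the functional $M\mapsto\int My^{\Delta-1}\di\xi$ annihilates the range. The range is therefore the kernel of this functional. The normalization $\int hy^{\Delta+1}\di\xi=0$ defines a right inverse that commutes with rotations, and $h\in\OO(y^a)$ follows as before.
\end{proof}

\subsection{Reduction to flat sources}

\begin{definition}
A smooth function $F(v,\rho,\xi)$ on $\{\rho\geq0\}$, supported in $\{v\geq1,\ \rho\leq1\}$, is \emph{admissible} if for all $i,j,\gamma$ and $n$,
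\[
\big|(v\pt_v)^i(\rho\pt_\rho)^j\pt_\xi^\gamma\pt_\rho^nF\big|\lesssim y^{\alpha+|\gamma|}\,v^{n-N-2}.
\]
This is required everywhere if $n\geq N$, and only on $\rho=0$ if $n<N$. With $F_n$ the coefficient of $\lambda^n$, the \emph{moments} of $F$ are
\[
M_{n,i}=\int v^iF_n\,\di v\in\OO(y^{\alpha-n}),\qquad n+i<N .
\]
We call $F$ \emph{flat} if it is admissible and all its moments vanish.
\end{definition}

\begin{lemma}\label{lem:flatten}
Let $F$ be admissible. If $\ell$ is critical, assume $\jb{U,F}=0$. Then there is an admissible $\Theta$, with bounded support in $v$, such that $F-\PP\Theta$ is flat and $\jb{U,\PP\Theta}=0$.
\end{lemma}

\begin{proof}
Choose $\beta_i\in C_c^\infty((1,2))$ with $\int v^j\beta_i\,\di v=\delta_{ij}$ for $0\leq i,j\leq N$. For $h\in\OO(y^{\alpha-n})$, let $\Theta_{n,i}=\theta(z)\beta_i(v)\lambda^nh(\xi)$. Since $\lambda^nh=\rho^ny^nh$, both $\Theta_{n,i}$ and $\PP\Theta_{n,i}$ are admissible. Near $\Hp$,
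\[
\PP\Theta_{n,i}=\beta_i\lambda^nL_nh-2ny^2\beta_i'\lambda^{n-1}h+b\,\beta_i\lambda^nh .
\]
We have $\jb{U,\PP\Theta_{n,i}}=0$. To see this, cut off at large $|\xi|$, use $\PP U=0$, and note that $y^\alpha$ is integrable.

Order the pairs $(n,i)$ by increasing $n+i$, and then by decreasing $n$. Subtracting $\PP\Theta_{n,i}$ lowers $M_{n,i}$ by $L_nh$. The only other moments it changes are $M_{n-1,i+1}$ and $M_{n',i}$ with $n'\geq n+d$, and these come later in the order. We can therefore remove the moments one at a time by Lemma \ref{lem:ell}.

It remains to check the solvability condition at $(N-1,0)$ for a critical mode. At that stage $M_{n,0}=0$ for $n<N-1$. By \eqref{eq:U}, the charge of the current source is then $(-1)^{N-1}(N-1)!\int M_{N-1,0}\,y^{N-1}\di\xi$. This charge is zero, which is the required condition.
\end{proof}

The next lemma shows that an explicit tail carries the charge of a critical mode.

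\begin{lemma}\label{lem:T}
Let $\ell$ be critical and put $T=\theta(v)\theta(z)(z/s)^\Delta$. Then $\PP T$ is admissible and $\jb{U,\PP T}=1/C_\Delta$.
\end{lemma}

\begin{proof}
Here $N=\Delta$. The function $(z/s)^\Delta=y^\Delta v^{-\Delta}(2+v\rho y)^{-\Delta}$ is annihilated by $\PP-b$. So $\PP T$ consists of three terms. The term containing $\theta'(v)$ has bounded support in $v$. The commutator with $\theta(z)$ is supported in $1\leq z\leq2$ and is $O(y^\Delta v^{-\Delta})$. The third term satisfies
\[
|\pt_\rho^n(bT)|\lesssim y^\Delta v^{-\Delta}(\rho+v^{-1})^{d-n}.
\]
These bounds persist under $v\pt_v$, $\rho\pt_\rho$ and $y^{-1}\pt_\xi$. Since $\Delta\geq d\geq2$, all three terms are admissible.

Cut $T$ off at large $v$ and use $\PP U=0$. This expresses $\jb{U,\PP T}$ as the limit, as $v\to\infty$, of the pairing of $U$ with $-2y^2\pt_\lambda T$ in the variables $(\rho,\xi)$. Since $\pt_\lambda^nT|_{\Hp}$ decays for $n<\Delta$, only the term $\delta^{(\Delta-1)}(\rho)$ of $U$ contributes. Hence
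\[
\jb{U,\PP T}=2(-1)^\Delta\int y^{\Delta+1}\pt_\lambda^\Delta T\big|_{\Hp}\di\xi=2^{1-2\Delta}\frac{\Gamma(2\Delta)}{\Gamma(\Delta)}\int y^{2\Delta+1}\di\xi .
\]
The last integral is $\pi^{p/2}\Gamma(\nu+1)/\Gamma(\Delta+\frac12)$. The duplication formula gives $1/C_\Delta$.
\end{proof}

\subsection{The trace for a flat source}

\begin{lemma}\label{lem:flat}
Let $F$ be flat, and let $\psi$ be the corresponding forward solution. Then $\hat F_n\in\Sy_0^{\Delta_*-1-n}$ for all $n$. If $\ell>\ell_0$, then $\hat\psi_0\in\Sy_0^{\Delta_*-1}$. If $\ell=\ell_0$, then
\begin{equation}\label{eq:lead}
\hat\psi_0-2^{-\Delta}C_\Delta\,\mathsf Q\,y\,k^{\Delta-1}\in\Sy_0^{\Delta-1},\qquad \mathsf Q=\int h_+\Big(\int\tilde f\,\di^dx\Big)\di z .
\end{equation}
The same conclusions hold for sources compactly supported in the exterior.
\end{lemma}

\begin{proof}
The last assertion follows from Proposition \ref{prop:trace}, \eqref{eq:elim} and \eqref{eq:const}. Now let $F$ be flat. Each $F_n$ is a symbol of order $n-N-2$ in $v$, whose moments of order less than $N-n$ vanish. Hence $\hat F_n\in\Sy^{N-n}$, and $N>\Delta_*-1$. Taylor's formula in $\rho$ to order $N$ gives, for every $K$,
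\begin{equation}\label{eq:Fhat}
|\hat F(\kappa,\rho,\xi)|\lesssim y^\alpha(|\kappa|+\rho)^N\jb\kappa^{-K}.
\end{equation}
The same bound holds after applying $\kappa\pt_\kappa$, $\rho\pt_\rho$ and $y^{-1}\pt_\xi$ any number of times.

Since $X\cdot x'=-v'/y+z'X\cdot X'$, formula \eqref{eq:trace} takes the form
\begin{equation}\label{eq:trace2}
\Phi=\frac{y\,k^{p/2-1}}{2(2\pi)^{p/2}}\int_1^\infty z^{p/2-1}e_+(k,z)\Big(\int e^{kzX\cdot X'}\hat F(\kappa,z^{-1},\xi')\,\di\xi'\Big)\frac{\di z}{z}.
\end{equation}
For $h\in\OO(y^\alpha)$, $\Re\zeta\geq0$ and $X$ in a compact set, we claim that
\begin{equation}\label{eq:sp}
\Big|\int e^{\zeta(X\cdot X'+1)}h(\xi')\,\di\xi'\Big|\lesssim\jb\zeta^{-p/2},
\end{equation}
and likewise for derivatives in $X$. Lorentz transformations of $X'$ preserve the class $\OO(y^\alpha)\di\xi'$ and act smoothly on it. So we may take $X=(1,0)$ and move the derivatives onto $h$. With $\sigma=\jb{\xi'}-1$, the integral becomes $\int_0^\infty e^{-\zeta\sigma}\sigma^{p/2-1}\tilde h(\sigma)\di\sigma$. Here $\tilde h$ is smooth on $[0,\infty)$, and $\sigma^{p/2-1}\tilde h$ is an integrable symbol at infinity. Splitting at $\sigma=1/|\zeta|$ and integrating by parts proves \eqref{eq:sp}.

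Formula \eqref{eq:trace2} gives $\hat\psi_0$ although $F$ is not compactly supported. To see this, multiply $F$ by $1-\theta$ evaluated at $\epsilon z$, at $\epsilon v$ and at $\epsilon/y$, and let $\epsilon\to0$. The traces converge by Lemma \ref{lem:fwd}. On $\Re\kappa=1$, by \eqref{eq:e} and \eqref{eq:sp}, the $\di z$-integrands are dominated by $z^{-2}\jb\kappa^{-K}$. So the inverse transforms of \eqref{eq:trace2} converge to the same limit.

For $|\kappa|\leq1$, the estimates \eqref{eq:e}, \eqref{eq:Fhat} and \eqref{eq:sp} give
\[
|\Phi|\lesssim|k|^{\Delta_*-1}\int_1^{\infty}z^{\Delta_*-1-N}\frac{\di z}z+|k|^{N-1}\int_{1/|k|}^\infty\frac{\di z}{z^2}\lesssim|k|^{\Delta_*-1}+|k|^N .
\]
The two terms come from $|k|z\leq1$ and $|k|z\geq1$. For $|\kappa|\geq1$, $\Phi$ decreases rapidly. To differentiate, use $|k|z$ as the variable of integration. Then $k\pt_k$ does not act on the exponential. It acts as $S$ on $e_+$ and as $\rho\pt_\rho$ on $\hat F$. The remaining dependence on $\kappa$ and $X$ is covered by \eqref{eq:Fhat} and \eqref{eq:sp}. Thus $\Phi\in\Sy^{\Delta_*-1}$.

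Finally, divide by $k^{\Delta_*-1}$ and let $k\downarrow0$. The region $kz\geq1$ contributes $o(1)$, since $N>\Delta_*-1$. In the other region, apply dominated convergence with \eqref{eq:elim} and \eqref{eq:const}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Fix a mode, and let $\cc$ be the corresponding coefficient of the charge. Split the source using $\theta(z)$ into an admissible part and a part compactly supported in the exterior. For a critical mode, the second part has zero charge. Put $\epsilon=C_\Delta\cc$ if $\ell$ is critical, and $\epsilon=0$ otherwise. By Lemmas \ref{lem:T} and \ref{lem:flatten},
\[
\psi=\epsilon T+\Theta+\psi',
\]
where $\Theta=0$ for $v\geq2$. The source of the forward solution $\psi'$ is a flat source plus a compactly supported one. If $\ell$ is not critical, its charge is still $\cc$.

If $\ell>\ell_0$, Lemmas \ref{lem:flat} and \ref{lem:transport} give $\psi_n=o(v^{n-\Delta_*})$.

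If $\ell=\ell_0$, apply Lemma \ref{lem:transport} with $a=\Delta-1$ to $\psi'-C_\Delta\mathsf Q\Psi_\Delta$. The hypothesis on the trace holds by \eqref{eq:lead} and \eqref{eq:Psitrace}. The additional source, a multiple of $b\Psi_\Delta$, has coefficients with transforms in $\Sy^{\Delta-1+d-n}$. We obtain
\[
\Big(\psi-\Big(\epsilon+\frac{C_\Delta\mathsf Q}{\Gamma(1-\Delta)}\Big)(z/s)^\Delta\Big)_n=o(v^{n-\Delta}).
\]
If $\Delta$ is an integer, then $1/\Gamma(1-\Delta)=0$ and $\epsilon=C_\Delta\cc$. Otherwise $\epsilon=0$. In that case the $v$-integral of the flat source vanishes to order $N$ at $\rho=0$, so its pairing with $U$ is a convergent integral, and $\cc=\mathsf Q/\Gamma(1-\Delta)$. In both cases the coefficient is $C_\Delta\cc$.

For each mode, $v^{\Delta_*-n}|\psi_n|$ is bounded on $v\geq2$ by a power of $\jb\ell$ times finitely many seminorms of $f_\ell$. These seminorms decrease rapidly in $\ell$. The number and the supremum of the spherical harmonics grow polynomially. Dominated convergence in the sum over modes gives \eqref{eq:A}.\qed

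\section{Price's law for sources away from the horizon}\label{s:B}

In this section $f\in C_c^\infty(\DD)$. Asymptotics at bounded radius are understood as in Theorem \ref{thm:B}.

\subsection{The leading terms at bounded radius}
For large $t$, the vector $x-x'$ is future timelike for all $x'$ in the support of $f$. The spectral theorem applied to \eqref{eq:u} gives $\phi_\ell=\phi_\ell^++\phi_\ell^-$, where
\begin{gather}
A^{1/2}\phi_\ell^\pm=\iint_0^\infty E_m\big(\tau(x-x')\big)\,\mathsf n_\pm(m;z,x')\,\di m\,\di^dx',\label{eq:spec}\\
\mathsf n_\pm=\frac1{2\pi}\int\Re\big(e_\pm(im,z)\overline{e_\pm(im,z')}\big)\tilde f(x',z')\,\di z' .\notag
\end{gather}
Let $\phi^\pm$ denote the sums over all modes.

\begin{prop}\label{prop:loc}
Let $f$ be supported on $\ell\geq\ell_0$, and let $\Delta$ and $\nu_-$ belong to $\ell_0$. Then
\begin{align*}
\phi^+&=\Big(\frac{C_\Delta}{\Gamma(1-\Delta)}\,Z^\Delta\,\II_{\ell_0}[Z^\Delta]+o(1)\Big)\tau^{-2\Delta},\\
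\phi^-&=\Big(\frac{\pi^{1-d/2}\,r_0^{q+1}}{\Gamma(\nu_-+1)\Gamma(1-\nu_--d/2)}\,r^{\ell_0}\,\II_{\ell_0}[r^{\ell_0}]+o(1)\Big)\tau^{-2\ell_0-D+2}.
\end{align*}
\end{prop}

\begin{proof}
Write $m\pt_m=S+z\pt_z$, and estimate the $z$-derivatives by the differential equation. Use also $(1+m^2)e_\pm=(1-\pt_z^2+V)e_\pm$ to integrate by parts onto $\tilde f$. Proposition \ref{prop:e} then gives
\[
|(m\pt_m)^j\mathsf n_\pm|\lesssim\jb\ell^{-K}\jb m^{-K}m^{2\nu_\pm(\ell_0)+1}
\]
for all $j$ and $K$. By \eqref{eq:elim}, as $m\to0$,
\[
m^{-2\nu_\pm-1}\mathsf n_\pm\to\frac{h_\pm(z)}{4^{\nu_\pm}\Gamma(\nu_\pm+1)^{2}}\int h_\pm\tilde f\,\di z' .
\]
Apply Lemma \ref{lem:KG}, use $\tau(x-x')/\tau(x)\to1$, and sum over the modes by dominated convergence.
\end{proof}

\subsection{Low-frequency expansions}
Let $\mathsf K(\zeta)=2^{1-\nu}\zeta^\nu K_\nu(\zeta)/\Gamma(\nu)$, so that $\mathsf K(0)=1$. Let $\gamma_\nu$ be the first term of its expansion at $0$ that is not an even power. It has order $2\nu$. We need
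\[
\gamma_{3/2}(k)=k^3/3,\qquad \gamma_2(k)=-k^4\log k/16 .
\]
Below, $P$ stands for any polynomial in $k^2$, whose coefficients may depend on the radius.

\begin{lemma}\label{lem:exp}
Suppose $V=(\nu^2-\frac14)z^{-2}+O(z^{-2-\delta})$ as $z\to+\infty$. Let $0<\vartheta<\min(\delta,2\nu+2)$ with $\vartheta\neq2\nu$. Let $\tilde u$ be the constant multiple of $k^{\nu-1/2}u_+$ whose limit at $k=0$ is asymptotic to $z^{1/2-\nu}$. Then, in $C^1_{\rm loc}$,
\[
\tilde u=P+\gamma_\nu(k)\,h^\sharp+O(|k|^\vartheta).
\]
The middle term is present only if $\vartheta>2\nu$. In that case $h^\sharp$ is the unique static solution equal to $z^{1/2+\nu}(1+O(z^{-\delta}))$.
\end{lemma}

\begin{proof}
By \eqref{eq:volt}, the function $\mathsf u=z^{\nu-1/2}\tilde u$ solves
\[
\mathsf u(z)=\mathsf K(kz)+\int_z^\infty\mathcal K\,Q_0(z')\mathsf u(z')\,z'\di z',\qquad \mathcal K=\Big(\frac z{z'}\Big)^\nu\frac{\mathsf G(z,z')}{\sqrt{zz'}} .
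\]
For fixed $z/z'\in(0,1]$, the kernel $\mathcal K$ is an entire function of $(kz')^2$. It is bounded on $|kz'|\leq2$, uniformly in $z/z'$. For $z\leq1/|k|$, the Bessel bounds show that the part $z'>1/|k|$ of the integral is $O(|k|^\delta)$.

Take $\vartheta'$ slightly larger than $\vartheta$. Expand $\mathsf K$ and $\mathcal K$ in $k$, and solve term by term for all orders below $\vartheta'$. The coefficient of a term of order $j$ is $O(z^j\log z)$, so the integrals converge because $j<\delta$. The only term that is not an even power is $\gamma_\nu(k)$ times the solution of the equation at $k=0$ with inhomogeneity $z^{2\nu}$. That solution is $z^{\nu-1/2}h^\sharp$.

The resulting finite sum satisfies the equation, with the integral cut at $1/|k|$, up to an error $O(|kz|^{\vartheta'}|\log|k||)$. On $z_1\leq z\leq1/|k|$ with $z_1$ large, the integral operator is a contraction for the norm $\sup z^{-\vartheta'}|\cdot|$. This proves the expansion on compact subsets of $(z_1,\infty)$. The differential equation is polynomial in $k^2$, so it propagates the expansion to $C^1_{\rm loc}(\R)$.
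\end{proof}

At the horizon the hypothesis holds with $\delta=d$. For $\ell=0$ it holds with $\delta=2d$. Indeed, with $\gamma=\frac1d+\frac1q$,
\[
z=Z\Big(1-\frac{\gamma Z^{-d}}{d-1}+O(Z^{-2d})\Big),\qquad A=z^{1-d}\big(1+O(z^{-2d})\big),\qquad Z^d-\frac{\gamma d}{d-1}=z^d\big(1+O(z^{-2d})\big).
\]
So for $\ell=0$ we have $b=O(\rho^{2d})$ and $h^\sharp=A^{1/2}\big(Z^d-\frac{\gamma d}{d-1}\big)$.

If $q\geq2$, the flat end has the same form, because $|\di z/\di r|=(1+(r_0/r)^q)^\gamma$. Replace $Z$, $d$ and $z$ by $r$, $q$ and $c-z$, for a suitable constant $c$. For $\ell=0$, the decaying static solution $A^{1/2}Z^d$, which is proportional to $(r^{1-q}|\di z/\di r|)^{1/2}$, takes the place of $A^{1/2}$. The shift by $c$ does not change $e_+$. It multiplies $e_-(im,\cdot)$ by a phase, which drops out of \eqref{eq:spec} and which we omit.

Define
\[
\mathsf e_\pm=\frac{e_\pm}{\mathsf c(\nu_\pm)\,k^{\nu_\pm+1/2}A^{1/2}} .
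\]
Let $\varphi_\pm$ be the multiples of $A^{-1/2}\tilde u_\pm$ with limits $\varphi_+\to Z^{d-\Delta}$ and $\varphi_-\to Z^\Delta$ as $k\to0$. Then
\begin{equation}\label{eq:ehat}
\mathsf e_+=2\nu\,\varphi_-/\mathsf w,\qquad \mathsf w=Z^{1-d}(\varphi_+\pt_Z\varphi_--\varphi_-\pt_Z\varphi_+),
\end{equation}
and there is a similar formula for $\mathsf e_-$.

\begin{lemma}\label{lem:three}
The following expansions hold, locally uniformly in $Z$, as $k\to0$ in $\Re k\geq0$.
\begin{enumerate}
\item On all three branes and for every $\ell$, $\mathsf e_\pm=P+O(|k|^{3/2})$.
\item On the D3-brane with $\ell\geq1$, $\mathsf e_\pm=P+O(|k|^{7/2})$.
\item On the D3-brane with $\ell=0$,
\[
\mathsf e_+=P-\frac{k^4\log k}{48}(3+2Z^4)+O(|k|^5),\qquad \mathsf e_-=P-\frac{k^4\log k}{48}(2+3Z^4)+O(|k|^5).
\]
\item On the M5-brane with $\ell=0$, $\mathsf e_+=P+k^3/24+O(|k|^{7/2})$.
\end{enumerate}
\end{lemma}

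\begin{proof}
In (1) and (2), the stated exponent is less than both $\delta$ and $2\nu_\pm$ at each end. So Lemma \ref{lem:exp} and \eqref{eq:ehat} give the claims.

In (3), $\nu_\pm=2$, $\delta=8$ and $\gamma=\frac12$. The map $Z\mapsto1/Z$ exchanges the two ends. Up to $O(|k|^5)$,
\[
\varphi_+=P-\frac{k^4\log k}{16}\Big(Z^4-\frac23\Big),\qquad \varphi_-=P-\frac{k^4\log k}{16}\Big(1-\frac23Z^4\Big),\qquad \frac{\mathsf w}4=P+\frac{k^4\log k}{12}.
\]
The constant terms are $1$, $Z^4$ and $1$. Dividing gives $\mathsf e_+=4\varphi_-/\mathsf w$ and $\mathsf e_-=4\varphi_+/\mathsf w$ as stated.

In (4), $\nu_+=3$ and $\nu_-=\frac32$. Up to $O(|k|^{7/2})$, we have $\varphi_+=P$ and $\varphi_-=P+\frac13k^3Z^6(r^3-c')$ for a constant $c'$. Since $Z^6r^3=r_0^3=\frac18$, we get $\mathsf w/6=P-c'k^3/3$. The constant $c'$ cancels in \eqref{eq:ehat}.
\end{proof}

The expansion of $\mathsf w$ in (3) gives the absorption probability a correction factor $1-\frac16m^4\log m$, in agreement with \cite{GHKK,GH}.

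\subsection{Proof of Theorem \ref{thm:B}}
We first explain how to use Lemma \ref{lem:three} for a single mode. All remainders are symbols, with an arbitrarily small loss of order, by interpolation with Proposition \ref{prop:e}.

\smallskip\noindent\emph{At bounded radius.} In \eqref{eq:spec}, the polynomial $P$ contributes powers $m^{2\nu_\pm+1+2i}$. By \eqref{eq:KG}, these integrate to zero when $\nu_\pm+d/2$ is an integer. A remainder $O(|k|^\vartheta)$ in $\mathsf e_\pm$ contributes $O(\tau^{-2\nu_\pm-d-\vartheta'})$ for every $\vartheta'<\vartheta$.

\smallskip\noindent\emph{On the horizon.} By \eqref{eq:trace} and \eqref{eq:const},
\[
\hat\psi_0=2^{-\Delta}C_\Delta\,y\,k^{\Delta-1}\int e^{kX\cdot x'}\mathsf e_+(k,Z')\,f_\ell\,\di\mu' .
\]
Expand both factors of the integrand in $k$. On $\Hp$ we have $\pt_t=\pt_v$ and $\pt_{\xx}=-y\xi\,\pt_v$. So multiplication by $kX\cdot x'$ corresponds to the Killing field $-x'^\mu\pt_{x^\mu}$. By \eqref{eq:Psitrace}, a term $k^{B-\Delta}(kX\cdot x')^j$ in the integrand therefore gives the trace of
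\begin{equation}\label{eq:dict}
2^{B-\Delta}C_\Delta\,(-x'^\mu\pt_{x^\mu})^j\Psi_B .
\end{equation}
A factor $\log k$ corresponds to differentiating \eqref{eq:dict} in $B$. All these series are annihilated by $\PP-b$. Subtract from $\psi$ those of total order $B+j\leq B_{\rm hor}$. The source $F$ vanishes near $\Hp$, so Lemma \ref{lem:transport} applies to the difference with $a=B_{\rm hor}-1$, provided that
\begin{equation}\label{eq:cond}
\Delta+\vartheta>B_{\rm hor},\qquad\Delta+\delta>B_{\rm hor},
\end{equation}
where $\vartheta$ is the order of the remainder in $\mathsf e_+$ and $b=O(\rho^\delta)$. If $\Delta$ is an integer, the terms coming from $P$ vanish for $v>0$, by \eqref{eq:huygens}.

\smallskip\noindent\textbf{The M2-brane.} Here $\Delta_\ell=3+\ell/2$. Apply Theorem \ref{thm:A} and Proposition \ref{prop:loc} to the modes $\ell\geq1$. Since $C_{7/2}/\Gamma(-\frac52)=-15/(16\pi)$, they give the stated profiles, and $\phi^-=O(\tau^{-11})$ for these modes.

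For $\ell=0$, use Lemma \ref{lem:three}(1). It gives $\phi_0^+=o(\tau^{-7})$, and Proposition \ref{prop:loc} gives $\phi_0^-=O(\tau^{-9})$. Condition \eqref{eq:cond} holds, so this mode is $o(v^{n-7/2})$ on the horizon.

\smallskip\noindent\textbf{The D3-brane.} Here $\Delta_\ell=\nu_\pm+2=4+\ell$. The modes $\ell\geq2$ are $o(\tau^{-12})$ by Proposition \ref{prop:loc}, because both coefficients vanish. The mode $\ell=1$ is $o(\tau^{-12})$ by Lemma \ref{lem:three}(2). For $\ell=0$, Lemma \ref{lem:three}(3) shows that the logarithmic term of $A^{-1/2}(\mathsf n_++\mathsf n_-)$, integrated in $x'$, is
\[
-\frac{m^9\log m}{1536}\int\big(2+3Z^4+3Z'^4+2Z^4Z'^4\big)f_0\,\di\mu' .
\]
The other terms are multiples of $m^5$, $m^7$ and $m^9$, and a remainder $O(m^{10})$. Differentiating \eqref{eq:KG} at $\sigma=4$ gives $\int m^9\log m\,E_m\,\di m=368640\,\pi^{-1}\tau^{-12}$. This yields $\phi_{\rm loc}$.

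On the horizon, the modes $\ell\geq4$ are $o(v^{n-8})$ by Theorem \ref{thm:A}, because their charge vanishes. For $\ell=1,2,3$, condition \eqref{eq:cond} holds with $\vartheta=\frac72$ and $\delta=4$, so these modes are also $o(v^{n-8})$. For $\ell=0$ it holds with $\vartheta=5$ and $\delta=8$. Since $C_4=1/(2\pi)$ and $\Psi_8=0$ for $v>0$, the surviving term is
\[
-\frac1{6\pi}\,\II_0[3+2Z^4]\;\pt_B\Psi_B\big|_{B=8}.
\]
At $B=8$ we have $(c_0,c_1,c_2)=(1,-8,12)$. The coefficients $c_j$ vanish for $j\geq3$, and they vanish to second order for $j\geq5$. For $s>0$ and $j\leq7$, we have $\chi_+^{j-8}(s)=0$ and $\pt_B\chi_+^{j-B}(s)|_{B=8}=(-1)^j(7-j)!\,s^{j-8}$. Hence, for $v>0$,
\[
\pt_B\Psi_B\big|_{B=8}=720\big(7z^8s^{-8}+8z^6s^{-7}+2z^4s^{-6}\big),
\]
which yields $\phi_{\rm hor}$.

\smallskip\noindent\textbf{The M5-brane.} Here $\Delta_\ell=6+2\ell$. Proposition \ref{prop:loc} with $\ell_0=0$ gives $\phi^+=O(\tau^{-12})$ and $\phi^-=\phi_{\rm loc}+o(\tau^{-9})$. We used $r_0=\frac12$ and $\Gamma(\frac52)\Gamma(-\frac72)=4\pi/35$.

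On the horizon, the modes $\ell\geq2$ are $O(v^{n-10})$ by Theorem \ref{thm:A}. The mode $\ell=1$ is $o(v^{n-9})$ by Lemma \ref{lem:three}(1) and \eqref{eq:cond}. For $\ell=0$, use Lemma \ref{lem:three}(4). Since $C_6=1/(6\pi^2)$, the surviving term is $(18\pi^2)^{-1}\II_0[1]\,\Psi_9$. The recursion \eqref{eq:Psi} reads
\[
c_{j+1}=-\frac{(j-\frac92)(j-\frac32)}{j+1}\,c_j,
\]
which gives the stated value of $c_9$. The terms with $j\leq8$ are supported on $v=0$. The remaining terms sum to $c_9z^{-9}\,{}_2F_1(\frac92,\frac{15}2;10;-s/z^2)$. This yields $\phi_{\rm hor}$ and completes the proof.\qed

\end{document}
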